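# Compute-and-Forward over Block-Fading Channels without CSIT: Gap-Free Rates and Converses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ring Compute-and-Forward over a channel with $n$ fading blocks and $L$ users is known to achieve $1/L$ of the sum capacity up to a gap that grows with the discriminant of the number field. Its rate expression is known to have $n/L$ degrees-of-freedom (DoF). In this paper, we remove the gap and show that neither limit is peculiar to the scheme. With joint decoding, ring lattice codes achieve $L$ equation rates that dominate the known ones and add up exactly to the sum capacity, for every totally real field of degree $n$. Without channel state information at the transmitters (CSIT), no code can guarantee a nonzero equation at a rate above $1/L$ of the sum capacity, which determines the compound computation capacity. Finally, the DoF is $n/L$ for almost every channel over the whole class of dithered nested lattice codes, with arbitrary decoders, dimensions and finite fields, all of which may vary with the signal-to-noise ratio.

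## I. Introduction

In compute-and-forward (C&F) [1], relays decode linear equations of the messages, and a destination solves the resulting system. Niesen and Whiting [2] showed that the lattice scheme of [1] loses DoF on generic channels, and that interference alignment restores them if the transmitters know the channel. Ordentlich, Erez and Nazer [3] proved that the optimized rate of [1] has exactly $1/L$ DoF.

Lyu, Campello and Ling [4] extended this theory to $n$ fading blocks without CSIT, taking the coefficients from the integers of a totally real field $\mathbb K$ of degree $n$. Let $C(\mathbf H)$ be the sum capacity with equal power in all blocks, and let $\kappa_{nL}$ be Hermite's constant. By [4, Theorem 5], their optimized computation rate is at least

$$\frac{C(\mathbf H)}{L}-\frac n2\log^+\Big(\frac{\kappa_{nL}}{n}\,\mathrm{disc}_{\mathbb K}^{1/n}\Big).\tag{1}$$

By [4, Theorem 6], it has $n/L$ DoF for almost every channel. The upper bounds on lattice C&F in [2]–[4] concern particular rate expressions, obtained with a linear front end and a fixed ring. They leave open whether another lattice, a ring that changes with the signal-to-noise ratio (SNR), or a maximum-likelihood decoder could do better.

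Closest to our achievability result is the simultaneous decoding of Lim, Feng, Pastore, Nazer and Gastpar [5], [6], extended to continuous inputs in [7]. For two users, they show that the multiple-access region is covered by the regions for decoding one equation and for decoding both messages. We regard the case $\mathbb K=\mathbb Q$ of Theorem 1, for a fixed channel, as an equal-rate form of their results. Our compound channel model follows [8]. The best-known technique for converses without precise CSIT is that of Davoodi and Jafar [9]. It assumes a bounded joint density for the channel sequence, which excludes channels that stay constant over a codeword.

Our contributions are as follows.

1) We remove the gap in (1). One ring code, chosen without CSIT, lets a relay decode $k$ independent equations at any rate below the $k$th slope $\mu_k$ of a module attached to the channel (Theorem 1). The slopes dominate the rates of [4] and sum to $C(\mathbf H)$ (Proposition 1).

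2) We prove that this guarantee is optimal among all codes. The compound computation capacity over the channels of sum capacity $C_0$ is $C_0/L$ (Theorem 2).

3) We extend the DoF theorem of [4] from one rate expression to all lattice codes and all decoders (Theorem 3). The underlying estimate, Theorem 4, is uniform in the block length, the lattices and the field.

The slopes are those of Stuhler and Grayson [10], [11]. The multiscale argument for Theorem 4 is modelled on non-divergence estimates for lattices [12]–[14], and the weight $k(L-k)$ in it comes from [13]. Its other ingredient, Lemma 5, is a projection inequality in the spirit of Katz and Tao [15].

Section II fixes definitions, and Section III describes the scheme. Sections IV and V treat computation rates and DoF, respectively. Section VI concludes, and the appendices contain the proofs of Lemmas 2–6.

*Notation:* Logarithms are to base 2, and $x^+=\max(x,0)$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\mathsf H$ and $\mathsf h$ for entropy and differential entropy, and $\mathrm{vol}(\Gamma)$ for the covolume of a lattice in its span. Throughout, $L\ge2$, $N=nT$ and $m=nLT$.

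## II. Preliminaries

### A. Number Fields and Lattices

Let $\mathbb K$ be totally real of degree $n$, with ring of integers $\mathcal O_{\mathbb K}$ and embeddings $\sigma=(\sigma_1,\dots,\sigma_n)$. A channel is a matrix $\mathbf H\in\mathbb R^{n\times L}$ with rows $\mathbf h_j^\top$. For an SNR $P>0$, put

$$\mathbf M_j=(\mathbf I+P\mathbf h_j\mathbf h_j^\top)^{-1},\qquad C(\mathbf H)=\frac12\sum_{j=1}^n\log(1+P\|\mathbf h_j\|^2).$$

The form $F(\mathbf a)=\sum_j\sigma_j(\mathbf a)^\top\mathbf M_j\sigma_j(\mathbf a)$ makes $\mathcal O_{\mathbb K}^L$ a Euclidean lattice.

**Definition 1 (Slopes).** For a subspace $V\subseteq\mathbb K^L$, let $\Delta_V=V\cap\mathcal O_{\mathbb K}^L$ and

$$\deg V=\tfrac12\dim V\cdot\log\mathrm{disc}_{\mathbb K}-\log\mathrm{vol}(\Delta_V),\qquad\deg\{0\}=0.$$

Consider the least concave function on $[0,L]$ lying above all points $(\dim V,\deg V)$. Its increment on $[k-1,k]$ is the $k$th slope $\mu_k(\mathbf H)$.

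A lattice has finitely many sublattices of given rank and bounded covolume, so all maxima over $V$ below are attained. Since $\deg\mathbb K^L=-\frac12\sum_j\log\det\mathbf M_j$, we have

$$\mu_1\ge\dots\ge\mu_L,\qquad\sum_{k=1}^L\mu_k=C(\mathbf H).\tag{2}$$

If $V$ maximizes $\deg V-\rho\dim V$, then $\mu_k>\rho$ implies $\dim V\ge k$, and $\mu_k<\rho$ implies $\dim V<k$. Distorting $F$ by a factor close to 1 changes all degrees by a uniformly small amount, so the slopes are continuous in $\mathbf H$.

We will often use the following standard fact.

**Lemma 1.** *For a lattice $\Gamma\subset\mathbb R^g$, a symmetric convex body $\mathcal S$ and $t\ge1$, we have $|\Gamma\cap t\mathcal S|\le(5t)^g|\Gamma\cap\mathcal S|$.*

*Proof:* By volume comparison, $(4t+1)^g$ translates of $\mathcal S/2$ suffice to cover $t\mathcal S$. Two lattice points in one translate differ by a point of $\Gamma\cap\mathcal S$. ∎

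### B. C&F over Block-Fading Channels

User $l$ sends $\mathbf X_l\in\mathbb R^{n\times T}$. With $\mathbf X=(\mathbf X_1,\dots,\mathbf X_L)\in\mathbb R^m$, a relay observes

$$\mathbf Y=\mathbf H\circ\mathbf X+\mathbf Z,\qquad\mathbf H\circ\mathbf X\triangleq\sum_{l=1}^L\mathrm{dg}(h_{1,l},\dots,h_{n,l})\mathbf X_l,$$

where $\mathbf Z$ has independent $\mathcal N(0,1)$ entries. Note that $\|\mathbf H\circ\mathbf X\|\le\|\mathbf H\|\|\mathbf X\|$.

**Definition 2 (Codes).** The messages $\mathbf w_1,\dots,\mathbf w_L$ are independent and uniform on a nonzero vector space $W$ over a finite field $\mathbb F$, and the rate is $R=\frac1T\log|W|$. Each $\mathbf X_l$ is a function of $\mathbf w_l$ and of independent common randomness $\mathbf D$, with $\mathbb E\|\mathbf X_l\|^2\le NP$. The encoders do not depend on $\mathbf H$.

An equation $\mathbf a\in\mathbb F^L$ is *$\delta$-decodable at $\mathbf H$* if some function of $(\mathbf Y,\mathbf D)$, which may depend on $\mathbf H$, equals $\mathbf u_{\mathbf a}=\sum_la_l\mathbf w_l$ with probability at least $1-\delta$.

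**Definition 3 (Lattice codes).** In a lattice code, user $l$ has full-rank lattices $\Lambda_{c,l}\subset\Lambda_{f,l}\subset\mathbb R^N$ and an isomorphism of additive groups $\Lambda_{f,l}/\Lambda_{c,l}\cong W$. The dithers $\mathbf D_l$ are independent and uniform on the Voronoi regions $\mathcal V_l$ of $\Lambda_{c,l}$. The user adds $\mathbf D_l$ to the coset labelled $\mathbf w_l$ and sends the representative in $\mathcal V_l$. The code is *shared* if the lattices and the isomorphism do not depend on $l$.

The equal-rate codes of [1] and the codes of [4] are shared lattice codes. In any lattice code, $\mathbf X$ is uniform on $\mathcal V=\prod_l\mathcal V_l$ by the crypto lemma [16].

For a subspace $V\subseteq\mathbb F^L$, let $\mathbf u_V=(\mathbf u_{\mathbf a})_{\mathbf a\in V}$, and define the equivocation

$$e_{\mathbf H}(V)=\tfrac1T\mathsf H(\mathbf u_V\mid\mathbf Y,\mathbf D).$$

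Each of $\mathbf u_V$ and $\mathbf u_{V'}$ determines $\mathbf u_{V\cap V'}$, and together they determine $\mathbf u_{V+V'}$. Hence

$$e_{\mathbf H}(V+V')+e_{\mathbf H}(V\cap V')\le e_{\mathbf H}(V)+e_{\mathbf H}(V').\tag{3}$$

If $\mathbf a$ is $\delta$-decodable, Fano's inequality gives

$$e_{\mathbf H}(\mathbb F\mathbf a)\le 1/T+\delta R.\tag{4}$$

Let $P_{j,l}$ be the average power of user $l$ in block $j$, so that $\sum_jP_{j,l}\le nP$. The inputs are independent given $\mathbf D$, so the usual bound on mutual information yields

$$e_{\mathbf H}(\mathbb F^L)\ge LR-\frac12\sum_j\log\Big(1+\sum_lh_{j,l}^2P_{j,l}\Big).\tag{5}$$

## III. Ring C&F with Joint Decoding

We keep the generalized Construction A of [4] and change the decoder. In Sections III and IV-A, only $T$ tends to infinity, and implied constants may depend on all other parameters.

### A. Encoding

Take a prime $p\in[T^{nL},2T^{nL}]$ and a prime ideal $\mathfrak p$ above it. Let $\mathbb F=\mathcal O_{\mathbb K}/\mathfrak p$ and $q=|\mathbb F|$, so that $p\le q\le p^n$. The norm of any element of $\mathfrak p$ is divisible by $q$. Thus, for large $T$,

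$$x\in\mathfrak p\ \text{ and }\ \max_j|\sigma_j(x)|=O(T^{L/2})\quad\Longrightarrow\quad x=0.\tag{6}$$

Fix small constants $\xi,\gamma>0$, and put $v=\gamma^n\mathrm{disc}_{\mathbb K}^{1/2}$. Let $t_c$ be the largest integer such that

$$v^Tq^{t_c}\le(2\pi eP)^{N/2}2^{-\xi N},\tag{7}$$

and let $t_f=t_c-\lceil TR/\log q\rceil$. For small $\gamma$ and large $T$, we have $0<t_f<t_c=O(T/\log T)$.

Draw a uniform $t_c\times T$ matrix over $\mathbb F$. Let $\mathcal C_c$ be its kernel and $\mathcal C_f$ the kernel of its first $t_f$ rows. Lift both codes to $\mathcal O_{\mathbb K}^T$ and apply $\gamma\sigma$. This gives lattices $\Lambda_c\subset\Lambda_f\subset\mathbb R^{n\times T}$, which are $\mathcal O_{\mathbb K}$-modules under $a\cdot\mathbf X=\mathrm{dg}(\sigma(a))\mathbf X$.

With probability tending to 1, the matrix has full rank. Then $\mathrm{vol}(\Lambda_c)=v^Tq^{t_c}$, and $W=\Lambda_f/\Lambda_c\cong\mathbb F^{t_c-t_f}$ defines a shared lattice code with rate in $[R,R+o(1)]$.

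### B. Decoding

The decoder is specified by a nominal channel $\mathbf H_0$, a subspace $V\subseteq\mathbb K^L$ and a constant $\epsilon>0$. Here $\mathbf h_j$ and $\mathbf M_j$ refer to $\mathbf H_0$, and $\Delta=\Delta_V$.

Let $V_j\subseteq\mathbb R^L$ be the real span of $\sigma_j(V)$, with the inner product given by $\mathbf M_j$. An $\mathcal O_{\mathbb K}$-linear map $\phi:\Delta\to\mathbb R^{n\times T}$ is the same as $n$ real-linear maps $\phi_j:V_j\to\mathbb R^T$. Write $\|\phi\|_*$ for the largest of their operator norms. Every tuple $\mathbf X\in\mathbb R^m$ defines such a map, namely $\phi_{\mathbf X}(\mathbf a)=\sum_la_l\cdot\mathbf X_l$.

Let $\mathbf X^{(j)}\in\mathbb R^{L\times T}$ collect the $j$th rows of the users' signals, and let $\mathbf y_j^\top$ be the $j$th row of $\mathbf Y$. The relay forms the estimates $\hat{\mathbf X}^{(j)}=P\mathbf M_j\mathbf h_j\mathbf y_j^\top$. It then looks for a unique $\phi\in\mathrm{Hom}_{\mathcal O_{\mathbb K}}(\Delta,\Lambda_f)$ with

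$$\|\phi-\phi_{\hat{\mathbf X}-\mathbf D}\|_*\le(1+2\epsilon)\sqrt{TP}.\tag{8}$$

If the result is $\phi_{\mathbf X-\mathbf D}$, reduction modulo $\Lambda_c$ gives the equations with coefficients in $\Delta\bmod\mathfrak p$. The quotient $\mathcal O_{\mathbb K}^L/\Delta$ is torsion-free, so $\Delta$ is a direct summand. These equations therefore form a space of dimension $\dim V$ over $\mathbb F$.

### C. Goodness of the Lattices

The next two lemmas are proved in Appendix A. The first follows the second-moment method of [17].

**Lemma 2.** *Fix $\xi$ and a sufficiently small $\gamma$. With probability tending to 1 over the ensemble, a uniform point $\mathbf x$ of the Voronoi region of $\Lambda_c$ satisfies $\mathbb E\|\mathbf x\|^2\le NP$ and $\Pr(\|\mathbf x\|^2>NP)\le2^{-\xi N/4}$.*

**Lemma 3.** *Given $g\in\mathbb N$ and $s,c_0,\epsilon>0$, there are $c,\gamma_0>0$ with the following property. Let $\Gamma\subset\mathbb R^g$ be a full-rank lattice of minimum distance at least $c_0$, and let $\gamma\le\gamma_0$. For every $T$, any ball of radius $s\sqrt{gT}$ contains at most*

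$$\Big[(2\pi es^2)^{g/2}\gamma^{-g}\max\Big\{\frac{1+\epsilon}{\mathrm{vol}(\Gamma)},\,c\sqrt\gamma\Big\}\Big]^T$$

*points of $\gamma\Gamma^T$.*

## IV. Achievable Computation Rate

This section contains three results, whose proofs follow in the subsections.

**Theorem 1.** *Fix $\mathbb K$, $P$, a compact set $\mathcal H$ of channels, $0<R<\rho$ and $\delta>0$. For all large $T$, there is a shared lattice code over $\mathcal O_{\mathbb K}$ of rate at least $R$ with the following property. For every $\mathbf H\in\mathcal H$ and every $k$ with $\mu_k(\mathbf H)\ge\rho$, the relay decodes $k$ linearly independent equations with error probability at most $\delta$.*

For nonzero $\mathbf a\in\mathcal O_{\mathbb K}^L$, the geometric-mean and arithmetic-mean rates of [4] are the positive parts of

$$R_{\rm GM}(\mathbf a)=-\frac12\sum_j\log\big(\sigma_j(\mathbf a)^\top\mathbf M_j\sigma_j(\mathbf a)\big)\ \ge\ R_{\rm AM}(\mathbf a)=\frac n2\log\frac n{F(\mathbf a)}.$$

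**Proposition 1.** *If $\mathbf a_1,\dots,\mathbf a_k\in\mathcal O_{\mathbb K}^L$ are linearly independent, then $\mu_k\ge\min_iR_{\rm GM}(\mathbf a_i)^+$. Moreover, $\mu_1\ge C(\mathbf H)/L$ and $\sum_k\mu_k=C(\mathbf H)$.*

Thus each of the $L$ equation rates of [4] is matched or exceeded, and both gaps in [4, Theorem 5] become zero.

**Example 1.** The gain does not come only from a sharper estimate. Let $L=2$, $P=1$ and $\mathbf h_j=(1,1)^\top$ for all $j$. Then

$$\prod_j\sigma_j(\mathbf a)^\top\mathbf M_j\sigma_j(\mathbf a)=(2/3)^n\,\mathrm{Nr}(a_1^2-a_1a_2+a_2^2)\ge(2/3)^n.$$

So $\max_{\mathbf a}R_{\rm GM}(\mathbf a)=\frac n2\log\frac32$ in every field, whereas $\mu_1\ge\frac n4\log3$. The gain is at least $\frac n4\log\frac43$.

For $C_0>0$, let $\mathcal H(C_0)=\{\mathbf H:C(\mathbf H)=C_0\}$. Call $R$ *compound-achievable* if, for every $\delta>0$ and all large $T$, some code of rate at least $R$ has a nonzero $\delta$-decodable equation at each $\mathbf H\in\mathcal H(C_0)$. The equation may depend on $\mathbf H$. The supremum of these rates is the compound computation capacity.

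**Theorem 2.** *The compound computation capacity is $C_0/L$, and ring lattice codes achieve it for every $\mathbb K$. More precisely, suppose that a code in the sense of Definition 2 has a nonzero $\delta$-decodable equation at each $\mathbf H\in\mathcal H(C_0)$, with $\delta<1/2$. Then*

$$(1-\delta)R\le C_0/L+1/T.$$

**Remark 1.** Independent Gaussian codebooks can also deliver some message at rate $C(\mathbf H)/L$. Theorem 1 provides this guarantee and the gains of ring C&F with a single code. Theorem 2 shows that no structure, linear or otherwise, improves the guarantee.

### A. Proof of Theorem 1

*Parameters.* Let $\rho'=(R+\rho)/2$, and choose $\epsilon>0$ with $(n+1)\log(1+3\epsilon)\le(\rho'-R)/4$. Put

$$\beta=\tfrac14\min\{\epsilon^2,\rho'-R\},\qquad\xi=\beta/(2nL).$$

Cover $\mathcal H$ by finitely many small balls, independent of $T$. For a channel in the ball with centre $\mathbf H_0$, use the decoder of Section III-B, with $V$ maximizing $\deg V-\rho'\dim V$ at $\mathbf H_0$. If the balls are small enough, continuity shows that $\mu_k(\mathbf H)\ge\rho$ implies $\dim V\ge k$. By maximality,

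$$\deg V-\deg V'\ge\rho'(\dim V-\dim V')\qquad\text{for all }V'\subset V.\tag{9}$$

The constant $\gamma$ is chosen last.

*Error events.* Let $\mathbf E$ be the error $\mathbf X-\hat{\mathbf X}$ that would occur if the channel were $\mathbf H_0$:

$$\mathbf E^{(j)}=\mathbf M_j\mathbf X^{(j)}-P\mathbf M_j\mathbf h_j\mathbf z_j^\top.$$

Suppose that $\|\mathbf X_l\|^2\le NP$ for all $l$. Replacing $\mathbf H_0$ by any channel in its ball then changes the error map by at most $\epsilon\sqrt{TP}$ in $\|\cdot\|_*$, provided the balls are small enough.

Put $s=(1+3\epsilon)\sqrt P$. By (8), decoding then succeeds throughout the ball unless one of these events occurs:

- $\mathcal B_1$: $\|\phi_{\mathbf E}\|_*>(1+\epsilon)\sqrt{TP}$.
- $\mathcal B_2$: $\mathcal B_1$ fails, and $\|\phi_{\mathbf E}+d\|_*\le s\sqrt T$ for some nonzero $d\in\mathrm{Hom}(\Delta,\Lambda_f)$.

Let $\Pr_G$ denote probability when $\mathbf X$ is replaced by independent $\mathcal N(0,P)$ entries, independent of the lattices. On $\|\mathbf x\|^2\le NP$, the Gaussian density in $\mathbb R^N$ is at least $(2\pi eP)^{-N/2}$. By the choice of $t_c$ in (7), a full-rank code satisfying Lemma 2 has error probability at most

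$$L2^{-\xi N/4}+q^L2^{\beta T/2}\,\mathrm{Pr}_G(\mathcal B_1\cup\mathcal B_2)\tag{10}$$

throughout the ball.

Under $\Pr_G$, the columns of $\mathbf E^{(j)}$ are independent $\mathcal N(0,P\mathbf M_j)$ vectors. In orthonormal bases, $(\phi_{\mathbf E})_j$ is therefore a $T\times\dim V$ matrix of independent $\mathcal N(0,P)$ entries. Its norm exceeds $\sqrt P(\sqrt T+\sqrt L+t)$ with probability at most $e^{-t^2/2}$ [18, Theorem II.13]. Hence $\Pr_G(\mathcal B_1)\le2^{-\epsilon^2T/2}$ for large $T$.

*Counting competitors.* Fix $\phi_{\mathbf E}$ outside $\mathcal B_1$. A candidate for $d$ is a nonzero map $\gamma\sigma(d_1,\dots,d_T)$, with $d_t\in\Delta^\vee=\mathrm{Hom}(\Delta,\mathcal O_{\mathbb K})$, such that $\|\phi_{\mathbf E}+d\|_*\le s\sqrt T$. We view $\Delta^\vee$ as a lattice in $\bigoplus_jV_j^*$. Each $d_t$ has length $O(\sqrt T)$.

Let $V'\subset V$ be the common kernel of the $d_t$, and let $r=\dim V-\dim V'\ge1$. Since $r$ of the $d_t$ determine $V'$, only $T^{O(1)}$ subspaces $V'$ occur.

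For a given $V'$, all $d_t$ lie in $\Gamma=\mathrm{Hom}(\Delta/\Delta_{V'},\mathcal O_{\mathbb K})\subseteq\Delta^\vee$, a lattice of rank $rn$. By Steinitz's theorem, $\Delta/\Delta_{V'}$ is a direct sum of $r$ fractional ideals. Dualizing inverts these ideals and the $n$ Gram matrices, so the covolumes of $\Gamma$ and of $\Delta/\Delta_{V'}$ have product $\mathrm{disc}_{\mathbb K}^r$. With (9), this gives

$$\mathrm{vol}(\Gamma)=\mathrm{disc}_{\mathbb K}^{r/2}\,2^{\deg V-\deg V'}\ge\mathrm{disc}_{\mathbb K}^{r/2}\,2^{r\rho'}.$$

Project $\phi_{\mathbf E}+d$ onto the real span of $\Gamma^T$. In each block, the result has rank at most $r$ and operator norm at most $s\sqrt T$. Thus $d$ lies in a ball of radius $s\sqrt{rnT}$ whose centre depends only on $\phi_{\mathbf E}$ and $V'$.

The minimum distance of $\Gamma$ is at least that of $\Delta^\vee$. Choose $\gamma$ small enough for Lemmas 2 and 3, and such that $c\sqrt\gamma\le\mathrm{disc}_{\mathbb K}^{-r/2}2^{-r\rho'}$, for all $r\le L$ and all centres $\mathbf H_0$. The number of candidates with kernel $V'$ is then at most

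$$\big[(1+\epsilon)(2\pi es^2)^{n/2}v^{-1}2^{-\rho'}\big]^{rT}.\tag{11}$$

Fix a basis $(\mathbf a_i)$ of $V$ inside $\Delta$. The matrix $(d_t(\mathbf a_i))$ has rank $r$, and by (6) a nonzero $r\times r$ minor stays nonzero modulo $\mathfrak p$. So a given candidate takes values in $\Lambda_f$ with probability at most $q^{-rt_f}$. The choice of $t_f$ gives

$$q^{-t_f}=\big[v\,(2\pi eP)^{-n/2}2^{R+\xi n}\big]^T2^{o(T)}.\tag{12}$$

Combining (11) and (12), the ensemble average of $\Pr_G(\mathcal B_2)$ is at most

$$2^{o(T)}\sum_{r=1}^L\big[(1+3\epsilon)^{n+1}2^{R+\xi n-\rho'}\big]^{rT}\le2^{-(\rho'-R)T/2+o(T)}.$$

Hence the average of $\Pr_G(\mathcal B_1\cup\mathcal B_2)$ is at most $2^{-\beta T}$ for large $T$. Sum (10) over the finitely many balls. Markov's inequality and Lemma 2 then give one code that works for all of them. ∎

### B. Proof of Proposition 1

Let $\rho<\min_iR_{\rm GM}(\mathbf a_i)$, and let $V$ maximize $\deg V-\rho\dim V$. We have $\mathrm{vol}(\mathcal O_{\mathbb K}\mathbf a_i)=\mathrm{disc}_{\mathbb K}^{1/2}2^{-R_{\rm GM}(\mathbf a_i)}$.

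If $\mathbf a_i\notin V$, then $\Delta_V\oplus\mathcal O_{\mathbb K}\mathbf a_i$ has finite index in $\Delta_{V+\mathbb K\mathbf a_i}$. Its covolume is at most the product of the two covolumes, so

$$\deg(V+\mathbb K\mathbf a_i)\ge\deg V+R_{\rm GM}(\mathbf a_i)>\deg V+\rho,$$

a contradiction. Thus $\dim V\ge k$, and $\mu_k\ge\rho$.

Since $\mathbf M_j\preceq\mathbf I$, the standard basis vectors have $R_{\rm GM}\ge0$, which gives $\mu_L\ge0$. The remaining claims follow from (2). ∎

### C. Proof of Theorem 2

The set $\mathcal H(C_0)$ is compact and $\mu_1\ge C_0/L$ on it, so Theorem 1 proves achievability.

For the converse, we use the Knaster–Kuratowski–Mazurkiewicz lemma [19]. It concerns closed subsets $A_1,\dots,A_L$ of the probability simplex in $\mathbb R^L$. If every point $\mathbf t$ of the simplex lies in some $A_l$ with $t_l>0$, then the sets have a common point.

Choose $\alpha$ with $\frac n2\log(1+P\alpha^2)=C_0$. Let $\mathbf H(\mathbf t)\in\mathcal H(C_0)$ have all rows equal to $\alpha(\sqrt{t_1},\dots,\sqrt{t_L})$. Define $A_l$ as the set of $\mathbf t$ at which some $\delta$-decodable equation has its last nonzero entry in position $l$.

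The joint law of the messages, $\mathbf D$ and $\mathbf Y$ is continuous in $\mathbf H$ in total variation. The least error probability of each equation is therefore continuous. As there are finitely many equations, $A_l$ is closed.

If $t_l=0$ and $a_l\ne0$, then $\mathbf u_{\mathbf a}$ is uniform and independent of $(\mathbf Y,\mathbf D)$, so it is not $\delta$-decodable. Hence the hypothesis of the lemma holds.

At a common point of the $A_l$, there are $L$ decodable equations whose last nonzero positions are distinct. They form a basis of $\mathbb F^L$. By (3) and (4),

$$e_{\mathbf H(\mathbf t)}(\mathbb F^L)\le L(1/T+\delta R).$$

By (5) and concavity of the logarithm, the left side is at least $LR-C_0$. ∎

## V. DoF Analysis

Theorem 2 exhibits a bad channel for every code. For lattice codes, we now show that almost every channel is bad. The main result of this section is the following.

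**Theorem 3.** *Take any family of lattice codes, one for each $P$, with arbitrary block lengths and fields. Suppose that*

$$\liminf_{P\to\infty}\frac{R}{\frac12\log P}>\frac nL,$$

*and let $\delta(P)\to0$.*

1. *For almost every choice of channels to finitely many relays, there are arbitrarily large $P$ at which the $\delta(P)$-decodable equations of all the relays together fail to span $\mathbb F^L$.*
2. *If the codes are shared, then for almost every $\mathbf H$ there are arbitrarily large $P$ at which no nonzero equation is $\delta(P)$-decodable.*

*On the other hand, for every $\mathbb K$, almost every $\mathbf H$ and every $k$, we have $\mu_k(\mathbf H)/(\frac12\log P)\to n/L$.*

Together with Theorem 1, this shows that the DoF per user of lattice C&F without CSIT is exactly $n/L$. We derive it from a bound at finite SNR. Write $\mathbb E_Q$ for the mean over $\mathbf H$ uniform on an axis-parallel cube $Q\subset\mathbb R^{n\times L}$.

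**Theorem 4.** *For each cube $Q_0$, there is a constant $c=c(n,L,Q_0)$ with the following property. For every $P\ge4$ and every lattice code, there is a proper subspace $V_0\subset\mathbb F^L$ such that*

$$\mathbb E_{Q_0}\max_{\mathbf a\notin V_0}\Big(R-\frac n{2L}\log P-e_{\mathbf H}(\mathbb F\mathbf a)\Big)^+\le c\,(\log P)^{6/7}.\tag{13}$$

*If the code is shared, one can take $V_0=\{0\}$.*

**Remark 2.** The subspace $V_0$ is needed for unshared codes when $L\ge3$. If user 1 is alone in half of the channel uses, its message can be decoded with $n/2$ DoF. All relays then obtain the same equation, so the destination gains nothing.

*Proof of Theorem 3:* By (4), (13) and Markov's inequality, the fraction of $Q_0$ on which some $\mathbf a\notin V_0$ is $\delta$-decodable is at most

$$\frac{c(\log P)^{6/7}}{(1-\delta)R-\frac n{2L}\log P-1}=O\big((\log P)^{-1/7}\big).\tag{14}$$

This is summable along $P_i=2^{i^8}$. By the Borel–Cantelli lemma, for almost every $\mathbf H\in Q_0$ and all large $i$, every decodable equation lies in the subspace $V_0$ of the $i$th code. That subspace is proper and is the same for all relays. Exhausting $\mathbb R^{n\times L}$ by cubes proves 1 and 2.

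Now let $d>n/L$. Apply Theorem 1 at $P_i$ with $\mathcal H=Q_0$, $R=\frac d2\log P_i$, $\rho=R+1$ and $\delta=1/i$. The same argument shows that, for almost every $\mathbf H$, we have $\mu_1<\frac d2\log P_i+1$ at all large $P_i$.

The slope $\mu_1=\max_{V\ne0}\deg V/\dim V$ is nondecreasing in $P$, and $\log P_{i+1}/\log P_i\to1$. Hence $\limsup_P\mu_1/(\frac12\log P)\le n/L$. Since $C(\mathbf H)\sim\frac n2\log P$ almost everywhere, (2) gives the last claim. ∎

### A. Equivocation and Lattice Points

From now on, put $\ell=\log P\ge2$. Let $\mathcal G$ be the set of integer $L\times L$ matrices obtained from the identity by changing one off-diagonal entry to $\pm1$. Fix a ball $\Omega$ containing $Q_0$ and all $Q_0g$ with $g\in\mathcal G$. Implied constants now depend only on $n$, $L$ and $Q_0$.

Let $\Gamma=\prod_l\Lambda_{f,l}\subset\mathbb R^m$, and let $\pi:\Gamma\to W^L$ be the labelling homomorphism. For a subspace $V\subseteq\mathbb F^L$, define

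$$\begin{aligned}
\Gamma_V&=\Big\{\mathbf d\in\Gamma:\ \sum_la_l\pi(\mathbf d)_l=0\ \text{ for all }\mathbf a\in V\Big\},\\
\mathcal S_{\mathbf H}&=\big\{\mathbf d\in\mathcal V:\ \|\mathbf d\|\le\sqrt{mP},\ \|\mathbf H\circ\mathbf d\|\le\sqrt N\big\},\\
\nu_V(\mathbf H)&=\tfrac1T\log|\Gamma_V\cap\mathcal S_{\mathbf H}|.
\end{aligned}$$

Taking $\mathcal V$ closed, $\mathcal S_{\mathbf H}$ is a symmetric convex body. We have $\mathcal S_{\mathbf H'}\subseteq(1+\sqrt{LP}\|\mathbf H-\mathbf H'\|)\mathcal S_{\mathbf H}$, so Lemma 1 gives

$$|\nu_V(\mathbf H)-\nu_V(\mathbf H')|\le nL\log\big(5+5\sqrt{LP}\,\|\mathbf H-\mathbf H'\|\big).\tag{15}$$

**Lemma 4.** *For all $V$ and $\mathbf H$, we have $e_{\mathbf H}(V)=\nu_{\{0\}}(\mathbf H)-\nu_V(\mathbf H)+O(1)$.*

The bound (15) is useful mainly at distances of order $P^{-1/2}$. The next lemma compares channels at any distance, with constants independent of $T$.

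**Lemma 5.** *Let $\mathbf H_0,\mathbf G\in\mathbb R^{n\times L}$, and let $r\ge k\ge1$ be integers. Put $\mathbf H_i=\mathbf H_0+\mathbf G/(r+i)$ for $1\le i\le k$. Then*

$$\frac1k\sum_{i=1}^k\nu_V(\mathbf H_i)\le\nu_V(\mathbf H_0)+\frac nk\log\big(1+2k\|\mathbf H_0\|\sqrt{LP}\big)+O(k\log2r).$$

**Lemma 6.** *Let $Q\subset\Omega$ be a cube of side $s$, and let $b\ge1$ be an integer. If $\mathbf H_0\in\Omega$ is within sup-distance $bs$ of every point of $Q$, then*

$$\mathbb E_Q\,\nu_V\le\nu_V(\mathbf H_0)+O\big(\sqrt{\ell\log(b\ell)}\big).$$

Lemma 4 is proved in Appendix B, and Lemmas 5 and 6 in Appendix C.

### B. Proof of Theorem 4

A union bound over subspaces is not available, because $\mathbb F$ can be arbitrarily large. We instead pass through a sequence of scales, at each of which at most $L+1$ subspaces matter.

*Step 1: Scales.* Let $J=\lceil\ell^{1/3}\rceil$ and $b=\lceil2^{\ell/(2J)}\rceil$. Divide $Q_0$ into $b^{nL}$ congruent children, and repeat for $J$ generations. Put $e_Q(V)=\mathbb E_Q\,e_{\mathbf H}(V)$ and $\eta=\sqrt{\ell\log\ell}$. We claim that there is $\kappa=O(\ell^{5/6})$ such that, for all $V$:

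- (a) $\mathbb E_Q|e_{\mathbf H}(V)-e_Q(V)|=O(\eta)$ for every cube $Q$ of the subdivision.
- (b) $|e_{Q'}(V)-e_Q(V)|<\kappa$ whenever $Q'$ is a child of $Q$.
- (c) $|e_{\mathbf H}(V)-e_Q(V)|=O(1)$ whenever $\mathbf H\in Q$ and $Q$ is in the last generation.
- (d) If the code is shared, $|e_{Q_0}(g^\top V)-e_{Q_0}(V)|<\kappa$ for all $g\in\mathcal G$.

By Lemma 4, it suffices to prove the corresponding estimates for $\nu_V$.

For (a), Lemma 6 with parameter 1 shows that $\nu_V\ge\mathbb E_Q\nu_V-O(\eta)$ throughout $Q$. The mean absolute deviation is twice the mean negative deviation, so it is $O(\eta)$.

For (b), apply Lemma 6 to $Q'$ and average over $\mathbf H_0\in Q$. Then apply it to $Q$ and average over $\mathbf H_0\in Q'$. Both errors are $O(\ell^{5/6})$, since $\log(b\ell)=O(\ell^{2/3})$.

Claim (c) follows from (15), since $b^J\ge\sqrt P$.

For (d), let $g$ act on tuples by $(g\mathbf d)_l=\sum_{l'}g_{ll'}\mathbf d_{l'}$. Because the code is shared, $g\Gamma_{g^\top V}=\Gamma_V$. Also $\mathbf H\circ g\mathbf d=(\mathbf Hg)\circ\mathbf d$, so

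$$g\mathcal S_{\mathbf Hg}\subseteq2\mathcal S_{\mathbf H},\qquad g^{-1}\mathcal S_{\mathbf H}\subseteq2\mathcal S_{\mathbf Hg}.$$

Lemma 1 gives $\nu_{g^\top V}(\mathbf Hg)=\nu_V(\mathbf H)+O(1)$. For each $\mathbf H\in Q_0$, Lemma 6 at the point $\mathbf Hg$, with a bounded parameter, now yields

$$\mathbb E_{Q_0}\nu_{g^\top V}\le\nu_V(\mathbf H)+O(\eta).$$

Averaging over $\mathbf H$ gives one direction of (d). Replacing $(g,V)$ by $(g^{-1},g^\top V)$ gives the other.

*Step 2: A potential.* By (5), we can choose $\lambda=R-\frac{n\ell}{2L}-O(1)$ such that $e_{\mathbf H}(\mathbb F^L)>L\lambda$ on $Q_0$. For $x$ a cube or a channel, define

$$\psi_x(V)=\lambda\dim V-e_x(V)-\kappa\dim V\,(L-\dim V),\qquad\Psi_x=\max_V\psi_x(V).$$

Call $V$ *competitive* at $Q$ if $\psi_Q(V)>\Psi_Q-\kappa$.

Suppose that $V\ne V'$ have equal dimension, and let $t=\dim V-\dim(V\cap V')\ge1$. By (3),

$$\psi_Q(V+V')+\psi_Q(V\cap V')\ge\psi_Q(V)+\psi_Q(V')+2\kappa t^2.$$

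The left side is at most $2\Psi_Q$, so $V$ and $V'$ cannot both be competitive. Hence at most one subspace of each dimension is competitive at $Q$.

*Step 3: The potential grows slowly.* Let $Q'$ be a child of $Q$. If $\Psi_{Q'}>\Psi_Q$, then (b) shows that a maximizer at $Q'$ is competitive at $Q$. In all cases, therefore,

$$\Psi_{Q'}\le\Psi_Q+\sum_{V\text{ competitive at }Q}|e_{Q'}(V)-e_Q(V)|.$$

The sum has at most $L+1$ terms. By (a), its mean over the children is $O(\eta)$. Iterating over the $J$ generations and using (c), we obtain

$$\mathbb E_{Q_0}\Psi_{\mathbf H}\le\Psi_{Q_0}+O(J\eta).\tag{16}$$

*Step 4: The exceptional subspace.* Let $V_0$ maximize $\psi_{Q_0}$. It is proper, since $\psi_{Q_0}(\mathbb F^L)<0=\psi_{Q_0}(\{0\})$. For $\mathbf a\notin V_0$, (3) gives

$$\Psi_{\mathbf H}\ge\psi_{\mathbf H}(V_0+\mathbb F\mathbf a)\ge\psi_{\mathbf H}(V_0)+\lambda-e_{\mathbf H}(\mathbb F\mathbf a)-\kappa L.$$

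As $\Psi_{\mathbf H}\ge\psi_{\mathbf H}(V_0)$, it follows that

$$\max_{\mathbf a\notin V_0}\big(\lambda-e_{\mathbf H}(\mathbb F\mathbf a)\big)^+\le\Psi_{\mathbf H}-\psi_{\mathbf H}(V_0)+\kappa L.$$

We have $\mathbb E_{Q_0}\psi_{\mathbf H}(V_0)=\Psi_{Q_0}$. By (16), the mean of the right side is

$$O(J\eta+\kappa)=O\big(\ell^{5/6}\sqrt{\log\ell}\big)=O(\ell^{6/7}).$$

This proves (13).

Finally, suppose that the code is shared. By (d), $g^\top V_0$ is competitive at $Q_0$ for every $g\in\mathcal G$, so it equals $V_0$ by Step 2. If $V_0$ contained a vector with $a_l\ne0$, applying the maps $g^\top-\mathbf I$ would put every standard basis vector other than the $l$th in $V_0$. A second application would give the $l$th as well. Since $V_0$ is proper, $V_0=\{0\}$. ∎

## VI. Conclusions

Joint decoding removes the gap of ring C&F in every totally real field. Without CSIT, the resulting guarantee $C(\mathbf H)/L$ is the best possible for any code, and $n/L$ is the best possible DoF for any lattice code. By Proposition 1, the DoF bound covers the geometric-mean rate, whose analysis was left open in [4].

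Two questions remain. First, our converse for nonlinear codes is a worst-case statement, and we have not proved it for almost every channel. The obstacle is Lemma 5. Its analogue for arbitrary distributions is an inequality of arithmetic Kakeya type [15], [20], which to our knowledge is open. Second, we have considered equations with scalar coefficients, as in [1] and [4]. Step 2 above uses this restriction, and matrix coefficients would need a different argument.

## Appendix A: Proofs of Lemmas 2 and 3

*Proof of Lemma 2:* Let $r_0$ be the covering radius of $\sigma(\mathcal O_{\mathbb K})$, and put $r_1=2^{-\xi/4}\sqrt{NP}$. For small $\gamma$, we have $r_1-\gamma r_0\sqrt T\ge2^{-\xi/2}\sqrt{NP}$.

Fix $\mathbf x\in\mathbb R^N$. By volume comparison and (7), the ball of radius $r_1$ about $\mathbf x$ contains at least

$$v^{-T}(2\pi eP)^{N/2}2^{-\xi N/2-o(T)}\ge q^{t_c}2^{\xi N/2-o(T)}$$

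points of $\gamma\sigma(\mathcal O_{\mathbb K})^T$. By (6), their residues modulo $\mathfrak p$ are distinct.

If one residue is zero, that point belongs to $\Lambda_c$. Otherwise each point belongs to $\Lambda_c$ with probability $q^{-t_c}$, and two such events are independent unless the residues are proportional. The number of points of $\Lambda_c$ in the ball thus has variance at most $q$ times its mean. By Chebyshev's inequality,

$$\Pr\big(\mathrm{dist}(\mathbf x,\Lambda_c)>r_1\big)\le2^{-\xi N/2+o(T)}.$$

Average $\mathbf x$ over a fundamental cell of $\gamma p\,\sigma(\mathcal O_{\mathbb K})^T\subseteq\Lambda_c$, and apply Markov's inequality. With probability tending to 1, at most a fraction $2^{-\xi N/4}$ of the Voronoi region lies beyond radius $r_1$. The whole region lies within radius $\gamma pr_0\sqrt T=T^{O(1)}$. Its mean squared norm is therefore at most $r_1^2+o(1)\le NP$. ∎

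*Proof of Lemma 3:* If the centre of the ball is $(\mathbf z_1,\dots,\mathbf z_T)$, the number of points is at most

$$e^{gT/2}\prod_{t=1}^T\sum_{\mathbf x\in\gamma\Gamma}e^{-\|\mathbf x-\mathbf z_t\|^2/(2s^2)}.$$

Suppose first that the vectors of $\Gamma$ of length at most $\gamma^{-1/2}$ span $\mathbb R^g$. The Voronoi cell of $\gamma\Gamma$ then has radius at most $g\sqrt\gamma$. Comparison with the Gaussian integral bounds each sum by $(1+\epsilon)(2\pi s^2)^{g/2}/\mathrm{vol}(\gamma\Gamma)$ for small $\gamma$, uniformly in $\Gamma$ and $\mathbf z_t$.

Otherwise, the points of $\gamma\Gamma$ in any set of diameter $\sqrt\gamma$ lie in an affine hyperplane. They are $c_0\gamma$-separated, so there are $O(\gamma^{-(g-1)/2})$ of them. A unit cube is covered by $O(\gamma^{-g/2})$ such sets. Summing over unit cubes bounds each sum by $O(\gamma^{-g+1/2})$. ∎

## Appendix B: Proof of Lemma 4

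Let $\bar{\mathbf X}$ be the coset $\mathbf X+\Gamma_V$. Given $\mathbf D$, the messages are in bijection with $\mathbf X$. Given $(\mathbf D,\mathbf u_V)$, the coset is known and $\mathbf X$ is uniform on $\mathcal V\cap\bar{\mathbf X}$. This is also the law of $\mathbf X$ given $\bar{\mathbf X}$. Hence

$$\mathsf H(\mathbf w_1,\dots,\mathbf w_L\mid\mathbf Y,\mathbf D,\mathbf u_V)=\mathsf H(\mathbf X\mid\mathbf Y,\bar{\mathbf X}).$$

We show that the right side is $T\nu_V(\mathbf H)+O(T)$. The lemma then follows from the chain rule, by subtracting this identity from its case $V=\{0\}$.

*Upper bound.* Let $\tau$ be the least positive integer with $\|\mathbf X\|\le\tau\sqrt{mP}$ and $\|\mathbf Z\|\le\tau\sqrt N$. Then $\mathbb E\tau\le3$, so $\mathsf H(\tau)=O(1)$. Given $(\mathbf Y,\bar{\mathbf X},\tau)$, any two possible values of $\mathbf X$ differ by a point of $\Gamma_V\cap2\tau\mathcal S_{\mathbf H}$. By Lemma 1,

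$$\mathsf H(\mathbf X\mid\mathbf Y,\bar{\mathbf X})\le\mathsf H(\tau)+m\,\mathbb E\log(10\tau)+T\nu_V(\mathbf H).$$

*Lower bound.* Let $\mathbf U$ be uniform on $\Gamma_V\cap\mathcal S_{\mathbf H}$ and independent of everything else. Put $\mathbf X'=\mathbf X+\mathbf U$, which has the same coset as $\mathbf X$.

Lebesgue measure decomposes into Haar measure on $\mathbb R^m/\Gamma_V$ and counting measure on cosets. Therefore

$$\mathsf h(\mathbf X\mid\mathbf Y)=\mathsf h(\bar{\mathbf X}\mid\mathbf Y)+\mathsf H(\mathbf X\mid\mathbf Y,\bar{\mathbf X}),$$

and likewise for $\mathbf X'$. Subtracting the two identities gives

$$\begin{aligned}
\mathsf H(\mathbf X'\mid\mathbf Y,\bar{\mathbf X})-\mathsf H(\mathbf X\mid\mathbf Y,\bar{\mathbf X})
&=\mathsf h(\mathbf X')-\mathsf h(\mathbf X)+\mathsf h(\mathbf Y\mid\mathbf X')-\mathsf h(\mathbf Z)\\
&\le m+\mathsf h(\mathbf Z-\mathbf H\circ\mathbf U)-\mathsf h(\mathbf Z)\\
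&\le m+N/2.
\end{aligned}$$

The first inequality uses $\mathbf X'\in2\mathcal V$, and the second uses $\mathbb E\|\mathbf Z-\mathbf H\circ\mathbf U\|^2\le2N$. Finally,

$$\mathsf H(\mathbf X'\mid\mathbf Y,\bar{\mathbf X})\ge\mathsf H(\mathbf X'\mid\mathbf Y,\mathbf X)=\mathsf H(\mathbf U)=T\nu_V(\mathbf H).\qquad∎$$

## Appendix C: Proofs of Lemmas 5 and 6

*Proof of Lemma 5:* Write $\mathcal S_i=\mathcal S_{\mathbf H_i}$. For $1\le j\le k$, define the symmetric convex body

$$\mathcal Z_j=\Big\{(\mathbf d_1,\dots,\mathbf d_j)\in\mathcal S_1\times\dots\times\mathcal S_j:\ \Big\|\mathbf H_0\circ\sum_{i\le j}\mathbf d_i\Big\|\le\sqrt N\Big\}.$$

Put $z_j=|\Gamma_V^j\cap\mathcal Z_j|$ and $z_0=1$.

We first bound $z_k$ from below. The map $(\mathbf d_i)\mapsto\mathbf H_0\circ\sum_i\mathbf d_i$ sends $\prod_{i=1}^k(\Gamma_V\cap\mathcal S_i)$ into a ball of radius $k\|\mathbf H_0\|\sqrt{LP}\sqrt N$ in $\mathbb R^N$. At most $(1+2k\|\mathbf H_0\|\sqrt{LP})^N$ balls of radius $\sqrt N$ are needed to cover it. Two tuples mapped into the same small ball differ by a point of $\Gamma_V^k\cap2\mathcal Z_k$. By Lemma 1,

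$$\prod_{i=1}^k|\Gamma_V\cap\mathcal S_i|\le\big(1+2k\|\mathbf H_0\|\sqrt{LP}\big)^N10^{km}z_k.\tag{17}$$

Next we bound $z_j$ from above. The sum map sends $\Gamma_V^j\cap\mathcal Z_j$ into $\Gamma_V\cap k\mathcal S_0$. Two tuples with the same sum differ by a tuple $(\mathbf v_1,\dots,\mathbf v_j)$ with $\mathbf v_i\in\Gamma_V\cap2\mathcal S_i$ and $\sum_i\mathbf v_i=0$. The choice of the channels gives

$$(r+j)\mathbf H_j=(r+i)\mathbf H_i+(j-i)\mathbf H_0.$$

Applying $(r+j)\mathbf H_j$ to the zero sum, we obtain

$$\Big\|\mathbf H_0\circ\sum_{i<j}(j-i)\mathbf v_i\Big\|=\Big\|\sum_{i\le j}(r+i)\,\mathbf H_i\circ\mathbf v_i\Big\|\le4kr\sqrt N.$$

So $((j-i)\mathbf v_i)_{i<j}$ belongs to $\Gamma_V^{j-1}\cap4kr\mathcal Z_{j-1}$. This shorter tuple determines all of $\mathbf v_1,\dots,\mathbf v_j$. For $j=1$, the sum map is injective. Applying Lemma 1 to the image and to the fibres gives

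$$z_j\le(5k)^m|\Gamma_V\cap\mathcal S_0|\cdot(20kr)^{km}z_{j-1}.\tag{18}$$

Iterate (18) from $j=1$ to $k$, insert the result in (17), take logarithms and divide by $kT$. Since $k\le r$, the constants contribute $O(k\log2r)$. ∎

*Proof of Lemma 6:* By (15), $\nu_V$ varies by $O(\ell)$ on $\Omega$. We may therefore assume that $\log(b\ell)\le\ell$. Put

$$k=\big\lceil\sqrt{\ell/\log(b\ell)}\,\big\rceil,\qquad r=k^2b.$$

Let $\mathbf H$ be uniform on $Q$, and apply Lemma 5 with $\mathbf G=r(\mathbf H-\mathbf H_0)$. The channel

$$\mathbf H_i=\mathbf H-\frac i{r+i}(\mathbf H-\mathbf H_0)$$

is uniform on a cube in $\Omega$ whose faces lie within $kbs/r=s/k$ of those of $Q$. Its law is thus within total variation distance $2nL/k$ of the uniform law on $Q$. Consequently $\mathbb E\,\nu_V(\mathbf H_i)\ge\mathbb E_Q\nu_V-O(\ell/k)$.

Taking expectations in Lemma 5 now gives

$$\mathbb E_Q\nu_V\le\nu_V(\mathbf H_0)+O\big(\ell/k+k\log(2k^2b)\big).$$

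By the choice of $k$, the error term is $O(\sqrt{\ell\log(b\ell)})$. ∎
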